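# A SHORT PROOF OF THE LIU–XU THEOREM ON THE CRITICAL ORDER OF HECKE $L$-FUNCTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raise a canonical Hecke character of $\mathbb Q(\sqrt{-D})$ to an odd power $2k-1$ prime to the class number, and twist it by a quadratic character of discriminant $d$ prime to $D$. Liu and Xu showed that, for small $|d|$, the resulting $L$-function has the least central order that its root number allows. A short proof is given in the range $|d|\le cD^{1/12-\varepsilon}$, for every $k$ and both root numbers. It rests on one pointwise bound for a theta series and on replacing a logarithm by a harmonic sum.

## 0. Introduction

Fix a fundamental discriminant $-D<-4$ with $D$ odd or $8\mid D$. Write $K=\mathbb Q(\sqrt{-D})$, with ring of integers $\mathcal O$ and class number $h$. A Hecke character $\chi_{can}$ of $K$ is *canonical* if

1. it has conductor $(2\sqrt{-D},D)=(\gcd(2,D)\sqrt{-D})$;
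2. $\chi_{can}((\alpha))=\pm\alpha$ for $\alpha$ prime to $D$;
3. $\chi_{can}((n))=(\frac{-D}{n})n$ for positive integers $n$ prime to $D$.

Choose a fundamental discriminant $d$ prime to $D$, possibly $d=1$, and an integer $k\ge1$ with $\gcd(2k-1,h)=1$. The character
$$\chi(\mathfrak a)=\chi_{can}(\mathfrak a)^{2k-1}\Big(\frac{d}{N\mathfrak a}\Big)$$
has conductor $\mathfrak f=d(2\sqrt{-D},D)$. Its $L$-function is that of a newform of weight $2k$ and trivial character. With $X=(\gcd(2,D)D|d|/2\pi)^{1/2}$, the functional equation reads
$$\Lambda(s,\chi)=X^{2s}\Gamma(s)L(s,\chi)=W(\chi)\Lambda(2k-s,\chi),\qquad W(\chi)=\pm1 .$$
Define $r\in\{0,1\}$ by $W(\chi)=(-1)^r$. The letter $\varphi$ always denotes an ideal class character of $K$. Implied constants may depend on $k$ and on $\varepsilon>0$, and on nothing else.

The closest earlier results are these.

1. For $k=1$, nonvanishing of $L^{(r)}(1,\chi)$ is due to Rohrlich [Rb] for $r=0$ and $|d|\ll D^{1/39-\varepsilon}$, and to Miller–Yang [MY] for $r=1$ and $|d|\ll D^{1/35-\varepsilon}$.
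2. For $r=0$, $D\equiv7\pmod 8$ and $d\equiv1\pmod4$, T. Yang [Ya] reached $|d|\ll D^{1/4-\varepsilon}$.
3. Liu–Xu [LX] treated all $D$ and $k$ with the exponent $1/12$, except that they had $1/24$ when $k=r=1$. The journal version [LX2] has $1/12$ throughout.
4. Asymptotic formulas for averages over $\varphi$ were found by Kim–Masri–Yang [KMY], Templier [Te] and L. Yang [YL]. The last work uses adelic spectral reciprocity, includes derivatives, and reaches the exponent $1/11$ when $Dd$ is odd. Our descriptions of [LX2] and [Te] follow [YL].

This note gives a simpler proof of the theorems of Liu and Xu. No new range is claimed.

**Theorem 1.** *There is $c=c(k,\varepsilon)>0$ such that $L(k,\chi)\ne0$ whenever $W(\chi)=1$ and $|d|\le cD^{1/12-\varepsilon}$.*

**Theorem 2.** *There is an effectively computable $c=c(k,\varepsilon)>0$ such that $L'(k,\chi)\ne0$ whenever $W(\chi)=-1$ and $|d|\le cD^{1/12-\varepsilon}$.*

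**Corollary.** *In these ranges, $\operatorname{ord}_{s=k}L(s,\chi)=(1-W(\chi))/2$.*

Beyond Hecke's theory, we quote four results. Each is also needed in [LX].

**(A)** (Rohrlich [Ra, Theorem 1].) The conjugates of $\chi_{can}$ under $\mathrm{Gal}(\overline{\mathbb Q}/K)$ are exactly the $h$ characters $\chi_{can}\varphi$.

**(B)** Let $f$ be a newform of weight $2k$ and trivial character, and let $r\in\{0,1\}$. If $L(s,f)$ has order $r$ at $s=k$, so does $L(s,f^\sigma)$ for every Galois conjugate $f^\sigma$. For $r=0$ see Shimura [Sh]. For $r=1$ see Gross–Zagier [GZ, Ch. V, §1] when $k=1$, and Zhang [Zh, Corollary 0.3.5] when $k\ge2$; compare [LV, §2].

**(C)** (Burgess [Bu].) If $q>1$ is odd and squarefree, the sum of the Jacobi symbol $(\frac nq)$ over any $N$ consecutive integers is $O(N^{1/2}q^{3/16+\varepsilon})$, with an effective constant.

**(D)** (Siegel.) $L(1,(\frac{-D}{\cdot}))\gg D^{-\varepsilon}$. This is used only for Theorem 1.

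*Remark.* The case $r=1$, $k\ge2$ of (B) is needed in [LX, §3], although the references given there concern weight two. We quote it without having rechecked its proof. Since the underlying height pairing is not known to be non-degenerate, we record its exact role: it enters only Theorem 2 for $k\ge2$, to pass from $L'(k,\chi\varphi)\ne0$ for some $\varphi$ to the same statement for all $\varphi$. None of our estimates depends on it.

Two changes shorten the proof.

- We estimate the theta series of the principal class before integrating it. A single bound then controls every error term, for all weights and both signs. This removes the truncations, the dyadic decompositions, the separate treatment of $k=1$, and the contour shifts with subconvexity bounds.
- In the central derivative we replace the logarithmic weight by a harmonic sum. The main term becomes a series of non-negative terms. This removes the inequality of [MY] for sums of Liouville's function, whose proof uses numerical contour integration and on which [LX] depends. No information about $L'(1,(\frac{-D}{\cdot}))$ or about zeros is required.

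*Credits.* The theta integral is Hecke's. Passing to the principal class, separating rational from complex elements, and applying Burgess' bound to the latter are ideas of Rohrlich [Rb]. Estimate (7) below is a slightly tidier form of one in [LX, §2], and we prove it by the same splitting into progressions. The positivity of divisor sums of a real character, and their comparison with logarithmically weighted sums, are classical. A related positivity argument was applied to this problem in [MR] and [MY].

## 1. Central values for root number $1$

This section derives an integral formula valid for both signs, and deduces Theorem 1 from two estimates established in §2. We take $c\le1/2$ in both theorems, so we may assume $D>8$.

Let $L(s,\chi,p)$ be the part of the series $L(s,\chi)$ supported on principal ideals, so that
$$hL(s,\chi,p)=\sum_\varphi L(s,\chi\varphi).$$
Twisting by $\varphi$ preserves the conductor. It also preserves the root number, because $\mathfrak f$ and the different of $K$ are principal. Hence $L(s,\chi,p)$ has the same functional equation as $L(s,\chi)$.

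If $L^{(r)}(k,\chi,p)\neq0$, then some $L(s,\chi\varphi)$ has order exactly $r$ at $s=k$. By (A) and $\gcd(2k-1,h)=1$, the character $\chi\varphi$ is conjugate to $\chi$. By (B), $L(s,\chi)$ then has order $r$ as well. *So both theorems reduce to showing that $L^{(r)}(k,\chi,p)\ne0$.*

Write $\chi((\alpha))=\omega(\alpha)\alpha^{2k-1}$, where $\omega$ is a quadratic character of $(\mathcal O/\mathfrak f)^\times$, extended by zero to $\mathcal O$. For a positive integer $n$, the value $\omega(n)$ is $(\frac{-D}n)$ if $\gcd(n,d)=1$, and is $0$ otherwise.

The units of $\mathcal O$ are $\pm1$. Purely imaginary elements of $\mathcal O$ are multiples of $\sqrt{-D}/\gcd(2,D)$, so they are not prime to $\mathfrak f$. Thus each principal ideal prime to $\mathfrak f$ has exactly one generator with positive real part. For $z\in\mathbb C$ and $t>0$ set
$$g(z)=\frac{2}{\Gamma(k)}z^{2k-1}e^{-|z|^2},\qquad \theta(t)=\sum_{\alpha\in\mathcal O,\ \Re\alpha>0}\omega(\alpha)\,g(\alpha/t).$$
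Termwise integration gives, for large $\Re s$,
$$F(s):=X^{2s}\frac{\Gamma(k+s)}{\Gamma(k)}L(k+s,\chi,p)=\int_0^\infty\theta(t)\Big(\frac Xt\Big)^{2s}\frac{dt}{t^2}.$$
The function $F$ is entire, decays rapidly in vertical strips, and satisfies $F(s)=(-1)^rF(-s)$. By Mellin inversion, $\theta(t)/t$ is multiplied by $(-1)^r$ under $t\mapsto X^2/t$. Therefore
$$F(s)=\int_0^X\theta(t)\Big[\Big(\frac Xt\Big)^{2s}+(-1)^r\Big(\frac Xt\Big)^{-2s}\Big]\frac{dt}{t^2}.$$
This holds for all $s$, since $\theta(t)$ decays rapidly as $t\to0$. Taking the value at $s=0$ if $r=0$, and the derivative there if $r=1$, we find
$$L^{(r)}(k,\chi,p)=2^{r+1}\int_0^X\theta(t)\Big(\log\frac Xt\Big)^r\frac{dt}{t^2}.\tag{1}$$

The *rational part* of $\theta$ is $\theta_0(t)=\sum_{n\ge1}\omega(n)g(n/t)$, and the *complex part* is $\theta-\theta_0$. Put $B=D^{3/16+\varepsilon}|d|^{1/2}$. In §2 we show that, for all $t>0$,
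$$\theta_0(t)\ll Bt^{1/2},\qquad \theta(t)-\theta_0(t)\ll BD^{-1/2}t^{3/2}.\tag{2}$$
Put also $E=D^{-1/16+\varepsilon}|d|^{3/4}$. As $X\asymp(D|d|)^{1/2}$, we have
$$X^{-1}\ll BX^{-1/2}\ll BD^{-1/2}X^{1/2}\ll E.$$
Since $\int_0^Xt^{-1/2}(\log(X/t))^r\,dt=2^{r+1}X^{1/2}$, the second bound in (2) turns (1) into
$$L^{(r)}(k,\chi,p)=2^{r+1}\int_0^X\theta_0(t)\Big(\log\frac Xt\Big)^r\frac{dt}{t^2}+O(E).\tag{3}$$

For $x\ge0$ let $G(x)=\int_x^\infty g(u)\,du$. This function is positive and decreasing, decays rapidly, and has $G(0)=1$. The substitution $u=n/t$ gives, for every $T>0$,
$$\int_0^T\theta_0(t)\frac{dt}{t^2}=\sum_{n\ge1}\frac{\omega(n)}{n}\,G\Big(\frac nT\Big).\tag{4}$$

*Proof of Theorem 1.* By Abel's test, the series in (4) converges uniformly in $T$. As $T\to\infty$ it therefore tends to
$$L_D(1):=\sum_{n\ge1}\frac{\omega(n)}n=L\Big(1,\Big(\frac{-D}{\cdot}\Big)\Big)\prod_{\ell\mid d}\Big(1-\Big(\frac{-D}\ell\Big)\frac1\ell\Big),$$
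where $\ell$ runs over primes. The first bound in (2) gives $\int_X^\infty\theta_0(t)t^{-2}dt\ll BX^{-1/2}\ll E$. So (3) becomes
$$L(k,\chi,p)=2L_D(1)+O(E).\tag{5}$$

Now let $|d|\le cD^{1/12-\varepsilon}$, and apply (5) with $\varepsilon/4$ in place of $\varepsilon$. The error is then $O(c^{3/4}D^{-\varepsilon/2})$. On the other hand, (D) gives $L_D(1)\gg(D|d|)^{-\varepsilon/4}\ge D^{-\varepsilon/2}$. Hence $L(k,\chi,p)\ne0$ once $c$ is small enough. $\square$

## 2. The rational and complex parts of the theta series

Here we establish (2). For $v\in\mathbb Z$, call the set of $\alpha\in\mathcal O$ with $\Im\alpha=v\sqrt D/2$ the $v$th *row*. The rows are the cosets of $\mathbb Z$ in $\mathcal O$. Let $\theta_v(t)$ be the contribution of the $v$th row to $\theta(t)$; for $v=0$ this agrees with the earlier notation. It is enough to show that
$$\theta_v(t)\ll Bt^{1/2}e^{-Dv^2/(8t^2)}.\tag{6}$$
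Indeed, the case $v=0$ is the first bound in (2), and the second follows from
$$\sum_{v\ne0}e^{-Dv^2/(8t^2)}\le\int_{-\infty}^{\infty}e^{-Du^2/(8t^2)}\,du=t\sqrt{8\pi/D}.$$

Let $q$ be the odd part of $D$. It is squarefree and prime to $8d$, and $q>1$ because $D>8$. Factor $\mathfrak f=\mathfrak f_0\mathfrak f_1$, where $\mathfrak f_0$ is the product of the prime ideals dividing $q$. Then $\mathcal O/\mathfrak f_0=\mathbb Z/q\mathbb Z$, and $\mathfrak f_1$ divides $8d$. Correspondingly $\omega=\omega_0\omega_1$, and restriction to $\mathbb Z$ identifies $\omega_0$ with $(\frac{\cdot}{q})$. Given $\alpha\in\mathcal O$, choose $a\in\mathbb Z$ with $\alpha\equiv8|d|a\pmod{\mathfrak f_0}$. Then
$$\omega(\alpha+8|d|n)=\omega_1(\alpha)\Big(\frac{8|d|}{q}\Big)\Big(\frac{n+a}{q}\Big)\qquad(n\in\mathbb Z).$$
So (C) bounds the sum of $\omega$ along any progression of difference $8|d|$.

Let $S_v(x)$ be the sum of $\omega(\alpha)$ over the elements of the $v$th row with $0<\Re\alpha\le x$. There are at most $2x$ such elements, since $2\Re\alpha\in\mathbb Z$. They fall into $8|d|$ progressions of difference $8|d|$, of lengths $N_j\ge0$, say. By (C) and Cauchy's inequality, for all $x>0$,
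$$S_v(x)\ll D^{3/16+\varepsilon}\sum_jN_j^{1/2}\le D^{3/16+\varepsilon}(8|d|\cdot2x)^{1/2}\ll Bx^{1/2}.\tag{7}$$

Finally, put $y=v\sqrt D/(2t)$. We have $\partial_xg(x+iy)\ll e^{-(x^2+y^2)/2}$, because this derivative is a polynomial in $x$ and $y$ times $e^{-x^2-y^2}$. Partial summation and (7) give
$$\theta_v(t)=-\int_0^\infty S_v(tx)\,\partial_xg(x+iy)\,dx\ll Bt^{1/2}e^{-y^2/2}\int_0^\infty x^{1/2}e^{-x^2/2}\,dx .$$
This is (6). $\square$

## 3. Central derivatives for root number $-1$

It remains to prove Theorem 2, so let $r=1$. Put $Y=e^{-\gamma}X$, where $\gamma$ is Euler's constant. The estimate $\sum_{m\le x}1/m=\log x+\gamma+O(1/x)$ holds for all $x\ge e^{-\gamma}$. With $x=Y/t$ it says that
$$\log\frac Xt=\sum_{1\le m\le Y/t}\frac1m+O\Big(\frac tX\Big)\qquad(0<t\le X).$$
Insert this into (3). By the first bound in (2), the term $O(t/X)$ contributes
$$\ll\frac BX\int_0^Xt^{-1/2}\,dt\ll BX^{-1/2}\ll E.$$
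Hence $L'(k,\chi,p)=4R+O(E)$, where, by (4),
$$R=\sum_{m\ge1}\frac1m\int_0^{Y/m}\theta_0(t)\frac{dt}{t^2}=\sum_{m,n\ge1}\frac{\omega(n)}{mn}\,G\Big(\frac{mn}Y\Big)=\sum_{j\ge1}\frac{G(j/Y)}{j}\sum_{n\mid j}\omega(n).$$
The interchanges are justified by absolute convergence, since $g>0$ on $(0,\infty)$ and $G$ decays rapidly.

The function $j\mapsto\sum_{n\mid j}\omega(n)$ is multiplicative. At a prime power $\ell^a$ it equals $1+\omega(\ell)+\dots+\omega(\ell)^a$, which is non-negative because $\omega(\ell)\in\{0,\pm1\}$. So every term of the last series for $R$ is non-negative. Keeping only $j=1$ gives $R\ge G(1/Y)=1+O(X^{-1})$, and therefore
$$|L'(k,\chi,p)|\ge4-O(E).\tag{8}$$

Let $|d|\le cD^{1/12-\varepsilon}$, and apply (8) with $\varepsilon/4$ in place of $\varepsilon$. The error is $O(c^{3/4})$, so $L'(k,\chi,p)\ne0$ once $c$ is small enough. Siegel's theorem has not been used, so $c$ is effective. The reduction at the start of §1 now gives Theorem 2. $\square$
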